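# A short proof that the Hilbert–Kunz density function ends at the F-threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trivedi and Watanabe proved, in three cases and by three different arguments, that the support of the Hilbert–Kunz density function of a standard graded pair $(R,I)$ ends at the $F$-threshold $c^I(\mathfrak m)$. We give a single elementary proof, consisting of a dimension count and a Noetherian induction. It works for every equidimensional ring, and we show that the equality can fail for other rings. We also give a short independent proof of their characterization of regularity.

## 1. Introduction

Let $R$ be a standard graded ring of dimension $d\ge2$ over a perfect field $k$ of characteristic $p>0$. Let $\mathfrak m$ be its homogeneous maximal ideal, and let $I\subseteq\mathfrak m$ be a homogeneous ideal of finite colength. The letters $q,Q$ denote powers of $p$. Put
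$$\nu(q)=\max\{n:(R/I^{[q]})_n\neq0\},\qquad c(R,I)=c^I(\mathfrak m)=\lim_{q\to\infty}\frac{\nu(q)}q,$$
$$f_{R,I}(x)=\lim_{q\to\infty}\frac{\dim_k(R/I^{[q]})_{\lfloor xq\rfloor}}{q^{d-1}},\qquad \alpha(R,I)=\sup\{x:f_{R,I}(x)\ne0\}.$$
The first limit exists by [DNP]. The second exists, is uniform, and is continuous in $x$, by [T1]. We write $c,f,\alpha$ when the pair is understood.

### Known results

The main theorem of Trivedi and Watanabe [TW, Theorem E] says that $\alpha\le c$, with equality in the following cases and for their Segre products:

* **(a)** $I$ is generated by a homogeneous system of parameters;
* **(b)** $R$ is strongly $F$-regular on the punctured spectrum;
* **(c)** $R$ is a two-dimensional domain and $I$ is generated in one degree.

In (b), $R$ is implicitly equidimensional; see Section 3. They ask whether $\alpha=c$ always holds.

Their proof of (a) computes $f$ as a volume. Their proof of (b) uses the theory of test elements and the Hochster–Huneke theorem that Hilbert–Kunz multiplicity detects tight closure [HH, Theorem 8.17]. Their proof of (c) uses a rate of convergence for $f$ and the cohomology of syzygy bundles.

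Trivedi [T2, Theorem C] later treated all two-dimensional domains, using strong Harder–Narasimhan filtrations. Meng and Mukhopadhyay [MM] extended the theory to local rings. They identified $\alpha$ with the threshold defined by the tight closures $(I^{[q]})^*$, proved $\alpha=c$ under hypotheses such as (b), and left the general equality open. These are the best results I know of.

### What is new

**Theorem 1.** *One always has $\alpha\le c$. Suppose that $R$ is equidimensional, or that $I$ is generated by a homogeneous system of parameters. Then*
$$\alpha(R,I)=c^I(\mathfrak m),\qquad\text{and in fact}\qquad \nu(q)=\alpha q+O(1).$$
*For a system of parameters, the common value is the sum of the degrees of the parameters.*

The whole proof is in Section 2. It uses no tight closure, test elements, cohomology or vector bundles, and no property of $f$ beyond its definition. It covers (a), (b) and (c) together and removes all hypotheses on the singularities.

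The idea is simple. In a degree beyond $\alpha$, the Frobenius pushforward of $R$ has dimension only $o(Q^{d-1})$ modulo $I$. On the other hand, it has at least a constant times $Q^{d-1}$ independent maps to $R$ of a fixed degree. So some nonzero map kills the error, and its image is an ideal for which the desired vanishing holds exactly. Up to a bounded shift in degree, such vanishing depends only on the support of a module.

Section 3 treats non-equidimensional rings and Segre products. Section 4 reproves the other principal result of [TW], their Theorem A on regularity, with an explicit bound. Their Theorems B–D are applications of Theorem E to curves, and we do not repeat those deductions.

## 2. Proof of Theorem 1

We use the following fact twice.

> **(F)** A finitely generated graded module of positive rank over a Noetherian graded domain $D$ has a nonzero homogeneous map to $D$.

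Indeed, take a nonzero linear functional over the fraction field, clear denominators, and take a nonzero homogeneous component.

Let $A$ be a Noetherian $\mathbb N$-graded $k$-algebra with a given homogeneous ideal $\mathfrak a$, and let $x\geq 0$. Call a finitely generated graded $A$-module $N$ **$x$-bounded** if there is a constant $C$ such that
$$(N/\mathfrak a^{[q]}N)_n=0\qquad\text{for all $q$ and all }n>xq+C.$$
For $A=R$ we take $\mathfrak a=I$. Shifts, quotients and extensions of $x$-bounded modules are $x$-bounded, by right exactness of the tensor product. Our goal is to show that $R$ is $\alpha$-bounded.

**Lemma 2.** *If some $x$-bounded module $N$ has support $\operatorname{Spec}A$, then every finitely generated graded $A$-module is $x$-bounded.*

*Proof.* It suffices to show that $A$ is $x$-bounded. If it is not, choose a homogeneous ideal $P$ maximal such that $A/P$ is not $x$-bounded.

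The ideal $P$ is prime. Otherwise there is a homogeneous $a$ such that $(P:a)$ and $P+(a)$ both strictly contain $P$, and $A/P$ is an extension of $A/(P+(a))$ by a shift of $A/(P:a)$.

By Nakayama's lemma at $P$, the module $N/PN$ has positive rank over $A/P$. So (F) gives a nonzero homogeneous map $N\to A/P$. Its image is $x$-bounded because $N$ is. Its cokernel is $x$-bounded by the maximality of $P$. Hence $A/P$ is $x$-bounded, a contradiction. ∎

Define a graded $R$-module $M=M^{(Q)}$ by
$$M_n=R_{nQ},\qquad r\cdot v=r^Qv .$$
Then
$$(M/I^{[q]}M)_n=(R/I^{[qQ]})_{nQ},\tag{1}$$
and the two sides have the same $k$-dimension because $k$ is perfect. Let $s=\dim_kR_1$. A monomial of degree at least $sQ$ in $s$ variables is divisible by the $Q$-th power of a variable. Therefore $M$ is generated in degrees $\le s$.

**Lemma 3.** *Let $R$ be a domain. There is an integer $b$ such that, for every $Q$, the $R$-linear maps $M^{(Q)}\to R$ of degree $b$ form a vector space of dimension at least $\dim_kR_Q$.*

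*Proof.* Let $K$ be the fraction field of $R$. Give the subrings $R^{p^i}$ the grading inherited from $R$. By (F) there is a nonzero homogeneous $R^p$-linear map $\theta:R\to R^p$. After multiplying by a $p$-th power, we may assume that its degree $a$ is nonnegative.

Transporting $\theta$ by Frobenius gives maps $R^{p^i}\to R^{p^{i+1}}$ of degree $ap^i$. Their composite
$$\Theta:R\to R^p\to\cdots\to R^Q$$
is $R^Q$-linear, of degree $a(Q-1)/(p-1)\le aQ$. Each factor becomes surjective on fraction fields, so $\Theta$ extends to a $K^Q$-linear surjection $K\to K^Q$.

Put $b=a+1$ and $t=bQ-\deg\Theta\ge Q$. Let $0\neq u\in R_t$. Since $uR$ spans $K$ over $K^Q$, we have $\Theta(uR)\ne0$. For $v\in R_j$, the element $\Theta(uv)$ is a $Q$-th power of degree $j+bQ$, so it vanishes unless $Q\mid j$. Hence
$$\psi_u(v)=\Theta(uv)^{1/Q}$$
defines a nonzero $R$-linear map $M^{(Q)}\to R$ of degree $b$. Thus $u\mapsto\psi_u$ is injective. It is semilinear over the perfect field $k$, and $\dim_kR_t\ge\dim_kR_Q$. ∎

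**Lemma 4.** *If $R$ is a domain and $x\ge\alpha(R,I)$, then $R$ has a nonzero $x$-bounded ideal.*

*Proof.* Put $n_q=\lfloor xq\rfloor+s$. For $m\ge1$, let $\mathcal J_m$ be the set of homogeneous ideals $J$ that are generated in degrees $\le s+b$ and satisfy
$$(J/I^{[q]}J)_{n_q+b}=0\qquad\text{for all }q\le m .$$

We first show that $\mathcal J_m$ has a nonzero member. Fix $m$, let $Q\to\infty$, and write $M=M^{(Q)}$. For each $q\le m$, choose a vector space complement $E_q$ of $(I^{[q]}M)_{n_q}$ in $M_{n_q}$. Since $n_q/q>x$, we have $f(n_q/q)=0$. By (1), this says that $\dim_kE_q=o(Q^{d-1})$. So requiring a map $\psi:M\to R$ of degree $b$ to kill all the $E_q$ imposes at most
$$\sum_{q\le m}\dim_kE_q\cdot\dim_kR_{n_q+b}=o(Q^{d-1})$$
linear conditions. But $\dim_kR_Q$ grows like $Q^{d-1}$. By Lemma 3, for large $Q$ some $\psi\neq0$ satisfies all the conditions. Its image $J=\psi(M)$ is generated in degrees $\le s+b$, and
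$$J_{n_q+b}=\psi(M_{n_q})\subseteq\psi(I^{[q]}M)=I^{[q]}J\qquad(q\le m).$$
Thus $0\ne J\in\mathcal J_m$.

The set $\mathcal J_m$ is closed under sums, so it has a largest member $J^{(m)}\ne0$. We have $J^{(1)}\supseteq J^{(2)}\supseteq\cdots$. These ideals are generated by subspaces of the finite-dimensional space $R_{\le s+b}$, so the chain stabilizes at some $J\ne0$.

For every $q$, the module $J/I^{[q]}J$ vanishes in degree $n_q+b$ and is generated in degrees $\le s+b\le n_q+b$. It therefore vanishes in all higher degrees, and $J$ is $x$-bounded. ∎

**Proof of Theorem 1.** If $x>c$, then $(R/I^{[q]})_{\lfloor xq\rfloor}=0$ for large $q$, so $f(x)=0$. Hence $\alpha\le c$.

For each prime $P$ with $\dim R/P=d$, we have $f_{R/P,I}\le f_{R,I}$. So Lemma 4 gives a nonzero $\alpha$-bounded ideal of $R/P$. Let $N$ be the direct sum of these finitely many ideals. Apply Lemma 2 to $N$ as follows.

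* If $R$ is equidimensional, take $A=R$.
* If $I=(h_1,\dots,h_d)$, take the polynomial subring $A=k[h_1,\dots,h_d]$, over which $R$ is finite, and $\mathfrak a=(h_1,\dots,h_d)A$.

In either case $N$ has support $\operatorname{Spec}A$. So $R$ is $\alpha$-bounded, that is, $\nu(q)\le\alpha q+C$. **This proves $\alpha=c$.**

Two supplementary assertions remain. Since $M^{(Q)}$ is generated in degrees $\le s$, the space (1) vanishes for $n=\nu(q)+s+1$. Hence $\nu(qQ)<(\nu(q)+s+1)Q$. Letting $Q\to\infty$ gives $\nu(q)\ge cq-s-1$, so $\nu(q)=\alpha q+O(1)$.

In the parameter case, Lemma 2 shows that $R$ is $x$-bounded if and only if $A$ is. The top degree of $A/\mathfrak a^{[q]}$ is $(q-1)\sum\deg h_i$, so $\alpha=\sum\deg h_i$. ∎

*Sources of the ideas.* Lemma 2 is a standard dévissage, and the passage to $N/PN$ follows Hochster's proof that solidity persists under quotients [Ho]. The degree bound for iterates of $\theta$ is the one familiar from gauge boundedness [Bl]. The pigeonhole bound for $\nu(qQ)$ is the one used in [DNP].

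## 3. Arbitrary rings and Segre products

The following corollary settles the question of Trivedi and Watanabe for all standard graded pairs of dimension at least two.

**Corollary 5.** *For every pair $(R,I)$,*
$$\alpha(R,I)=\max_{\dim R/P=d}c(R/P,I),\qquad c(R,I)=\max_{P}c(R/P,I),$$
*where $P$ runs over the minimal primes of $R$.*

*Proof.* The inequalities $\ge$ follow by passing to $R/P$, using Theorem 1 for the first.

Conversely, filter $R$ by graded submodules with factors $(R/P_i)(-j_i)$, where the $P_i$ are prime. Then
$$\dim_k(R/I^{[q]})_n\le\sum_i\dim_k\bigl(R/(P_i+I^{[q]})\bigr)_{n-j_i}.$$
Take $n=\lfloor xq\rfloor$ with $q$ large. If $x$ exceeds the second maximum, every term vanishes. If $x$ exceeds the first, the terms with $\dim R/P_i=d$ vanish and the others are $O(q^{d-2})$. ∎

**Example 6.** In a polynomial ring in $r$ variables, the top degree of the quotient by $(\mathfrak m^n)^{[q]}$ is $(n-1)q+r(q-1)$. So the threshold of $\mathfrak m^n$ is $n+r-1$.

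Let $R'$ be the second Veronese subring of $k[x_1,\dots,x_4]$, with its standard grading. Let $R''=k[y_1,y_2,y_3]$, and let $R=R'\times_kR''$ be the fibre product. Corollary 5 gives
$$\alpha(R,\mathfrak m^n)=c(R',\mathfrak m^n)=\frac{2n+3}{2},\qquad c(R,\mathfrak m^n)=c(R'',\mathfrak m^n)=n+2 .$$
Thus $\alpha<c$, although $\operatorname{Proj}R=\mathbb P^3\sqcup\mathbb P^2$ is smooth.

So case (b) must be read with $R$ equidimensional. This agrees with [TW], where strong $F$-regularity is defined for domains and the proof uses [HH, Theorem 8.17], which requires equidimensionality.

**Segre products.** Let $(R,I)$ and $(S,J)$ be pairs. Put
$$T=R\#S=\bigoplus_nR_n\otimes S_n,\qquad L=I\#J=\bigoplus_nI_n\otimes J_n.$$
If $R$ and $S$ are equidimensional, then so is $T$, since $\operatorname{Proj}T=\operatorname{Proj}R\times\operatorname{Proj}S$. Theorem 1 then applies to $L$, and indeed to every homogeneous ideal of finite colength in $T$.

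For arbitrary factors, [TW] uses a product formula for density functions. That formula is the limit form of the identity
$$(L^{[q]})_n=(I^{[q]})_n\otimes(J^{[q]})_n,\tag{2}$$
which holds, for example, when $I$ and $J$ are generated in one common degree. Whenever (2) holds, we have $c(T,L)=\max\{c(R,I),c(S,J)\}$. Also, $(T/L^{[q]})_n$ surjects onto both $(R/I^{[q]})_n\otimes S_n$ and $R_n\otimes(S/J^{[q]})_n$, so
$$\alpha(T,L)\ge\max\{\alpha(R,I),\alpha(S,J)\}.$$
Hence the equality $\alpha=c$ passes from the factors to the product. Both arguments iterate to any number of factors.

If neither equidimensionality nor (2) is assumed, the assertion about Segre products is false. Take $R$ from Example 6, with a parameter ideal $I$ and an integer $n$ such that $\mathfrak m^n\subseteq I$. Take $S=k[u,v]$ and $J=(u,v)^n$. Then $L=\mathfrak m^n\#J$, and (2) holds for the ideals $\mathfrak m^n$ and $J$. The components $R'\#S$ and $R''\#S$ have dimensions $5$ and $4$, and thresholds $n+\frac32$ and $n+2$. So $\alpha(T,L)<c(T,L)$ by Corollary 5.

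## 4. Regularity and symmetry

This section is independent of Section 2. We take $I=\mathfrak m$ and let $e$ be the multiplicity of $R$. Then $f(x)=ex^{d-1}/(d-1)!$ on $[0,1]$.

**Theorem 7** (compare [TW, Theorem A]). *Suppose that $R\otimes_k\bar k$ is a domain.*

1. *If $R$ is not regular, then $c^{\mathfrak m}(\mathfrak m)\le d-1/e$.*
2. *The following are equivalent: $R$ is regular; $f(x)=f(d-x)$ for all $x$; $\alpha=d$.*
3. *If $d=2$ and $R$ is not regular, then $f(1+y)<f(1-y)$ for $0<y<1$.*

*Proof.* We may assume that $k$ is algebraically closed.

(1) Since $\dim_kR_1>d$, there is a subspace $V\subseteq R_1$ of dimension $d+1$ containing a system of parameters.

Fix a smooth closed point of $\operatorname{Proj}R$, local coordinates there, and a linear form $\ell$ not vanishing there. For a form $a\ne0$, let $v(a)\in\mathbb N^{d-1}$ be the exponent of the lowest monomial, in degree-lexicographic order, of the power series $a/\ell^{\deg a}$. (This is a valuation of the kind used for Okounkov bodies.) Then $v(aa')=v(a)+v(a')$. The sum of the entries of $v(a)$ is the order of vanishing of $a$, which is at most $e\deg a$ by Bézout's theorem.

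By Gaussian elimination, $V$ has a basis $x_0,\dots,x_d$ with distinct values $v(x_i)$. We claim that, for $a_0,\dots,a_d\in R_t$ not all zero,
$$\sum a_ix_i^q=0\quad\Longrightarrow\quad t\ge q/e.\tag{3}$$
Indeed, if $et<q$, then all entries of each $v(a_i)$ are less than $q$. The nonzero terms then have distinct values $v(a_i)+qv(x_i)$, so they cannot cancel.

The subring $B=k[V]$ is a domain of dimension $d$, so $B=S/(g)$ with $S=k[X_0,\dots,X_d]$. Put $G=S/(X_0^q,\dots,X_d^q)$ and $\sigma=(d+1)(q-1)$. The pairings $G_n\times G_{\sigma-n}\to G_\sigma$ are perfect. So if $(G/gG)_n\ne0$, there is $h\in S_{\sigma-n}$, nonzero in $G$, with
$$gh=\sum a_iX_i^q,\qquad \deg a_i=\sigma-n+\deg g-q.$$
Not all the $a_i$ are divisible by $g$, since $h\neq0$ in $G$. Now (3) gives $n\le(d-1/e)q+\deg g$.

Since $R$ is finite over $B$, the module $R/\mathfrak m^{[q]}$ is a quotient of a finite sum of shifts of $G/gG$, with shifts independent of $q$. This proves (1).

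(2) If $R$ is regular, it is a polynomial ring. The Hilbert function of $R/\mathfrak m^{[q]}$ is then symmetric about $d(q-1)/2$, so $f(x)=f(d-x)$. This symmetry forces $\alpha=d$, because $f$ vanishes for $x<0$ and is positive on $(0,1)$. Finally, $\alpha=d$ forces regularity, by (1) and $\alpha\le c$.

(3) Let $z_1,\dots,z_s$ be a basis of $R_1$, and put
$$Z_n=\Bigl\{(a_i)\in R_n^{\oplus s}:\sum a_iz_i^q=0\Bigr\}.$$
The Koszul homology of a linear system of parameters has finite length. So the Koszul sequence $0\to R_{n-1}\to R_n^{\oplus2}\to R_{n+1}$ is exact for $n\ge n_0$, where $n_0$ is independent of $q$. Since $R$ is a domain, the induced sequence $0\to Z_{n-1}\to Z_n^{\oplus2}\to Z_{n+1}$ is also exact. Thus $\dim_kZ_n$ is convex in $n$ for $n\geq n_0$. We have
$$\dim_k(R/\mathfrak m^{[q]})_{q+n}=\dim_kR_{q+n}-s\dim_kR_n+\dim_kZ_n,$$
and $\dim_kR_n$ is eventually linear. Hence $f$ is convex on $[1,\infty)$.

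Now $f(1)=e$, and $f$ vanishes on $[\alpha,\infty)$, where $1<\alpha<2$. Therefore, for $0<y<1$,
$$f(1+y)\le e\max\Bigl\{0,\,1-\frac y{\alpha-1}\Bigr\}<e(1-y)=f(1-y).\qquad∎$$

Theorem A of [TW] is stated for domains over a perfect field, but geometric integrality cannot be dropped. The domain $\mathbb F_3[x,y,z]/(x^2+y^2)$ is not regular. Over $\mathbb F_9$ it becomes a union of two planes, so it has $\alpha=2=d$ by Corollary 5.
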